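\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\pr}{\noindent{\bf Proof}. }
\newcommand{\res}{\noindent{\bf Remarks}. }
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bbR}{{\mathbb{R}}}

\begin{document}

\title{A short construction of the $N$-boson Hamiltonian with point interactions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dimock and Rajeev that the renormalized
cutoff Hamiltonians for $N$ bosons with delta interactions in the plane converge to
a self-adjoint operator which is bounded below. The resolvents are shown to converge
in norm, and a bounded pair potential is easily added. Changing the weight in one
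inequality gives an explicit lower bound which is exponential in $N$.
\end{abstract}

\section{Introduction}

Let $\cH_N$ be the space of symmetric functions in $\cL^2(\bbR^{2N})$. Bosons of
unit mass with an attractive contact force are formally described by
\begin{equation}
H=-\frac12\sum_{i=1}^N\Delta_i-g\sum_{i<j}\delta(x_i-x_j)
\end{equation}
To get an operator one cuts off the relative momenta at $\La$, and adjusts
$g=g_\La$ so that two particles bind with a fixed energy $-\mu^2$. The main theorem
of Dimock and Rajeev \cite[Theorem 3]{DR04} says that the resulting Hamiltonians
converge in the strong resolvent sense as $\La\to\infty$. It gives a formula for the
limiting resolvent, and the lower bound $-e_N$ with
\begin{equation}\label{eN}
e_N=\max(1,\mu^2e^{16\pi N^2})
\end{equation}
We prove all of this in theorem \ref{main}, with norm convergence and a smaller
constant.

The case $N=2$ is treated in \cite{AGHH88}. For general $N$ the Hamiltonian was
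first constructed by Dell'Antonio, Figari, and Teta \cite{DFT94} using quadratic
forms. The proof in \cite{DR04} follows Rajeev \cite{Raj99} and expresses the
resolvent through an operator $\Phi_\La(E)$ on an auxiliary space. Griesemer and
Linden \cite{GL19} gave this scheme an abstract form. It was carried over to
rescaled potentials by Gu, Quastel, and Tsai \cite{GQT21}, and by Griesemer and
Hofacker \cite{GH22}, who obtained norm convergence in that setting.

We keep the operator $\Phi_\La(E)$, since it occurs in the statement of the theorem.
It is the sum of an explicit logarithm and a term which couples different pairs of
particles. Most of the work in \cite{DR04} goes into the second term. It is split
according to whether the pairs overlap, and each piece is first bounded and then
shown to converge on a core.

Our simplification is that \textit{this term need not be shown to converge}. Below
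the energy $\La^2/6$ the cutoff does not change it at all, and at high energy the
logarithm makes $\Phi_\La(E)^{-1}$ small whatever the term may be. Only a bound is
needed, and one application of the Schwarz inequality gives it for all pairs at
once. Both facts come from the same remark: of two different pairs, each contains a
particle which is a spectator for the other. The proof uses no normal ordering, no
cores, and no Trotter-Kato theorem, and it quotes nothing beyond elementary operator
theory.

Several ingredients are not new. The Hilbert-type inequality behind the bound was
brought to this problem in \cite{DFT94}. Letting the inverse of the logarithm act on
the coupling term before taking a limit is an idea used in \cite{GH22}. The resolvent
identity, and the passage from a positive limiting resolvent to a Hamiltonian, are
standard; compare \cite{GL19}.

The last subsection, which is not needed for the main theorem, adds a bounded
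potential and improves the lower bound to $-\mu^2e^{\cO(N)}$. This order was predicted
in \cite{Raj99}. Li and Wang \cite{LW26} recently proved a bound $-e^{\cO(N\log N)}$,
and Frank and Seiringer \cite{FS26} found the exact exponential rate with the help of
a result based on a quantum de Finetti theorem. Our constant is not sharp, but the
argument is elementary and holds for each $N$.

\section{Two particles}

We work in momentum space throughout. Let $\rho_\La$ be the characteristic function
of the disc $|q|\le\La$ in $\bbR^2$, with $\rho_\infty=1$. Fix $\mu>0$ and define
$g_\La$ for $\La<\infty$ by
\begin{equation}\label{g}
(2\pi)^2g_\La^{-1}=\int\frac{\rho_\La(q)}{q^2+\mu^2}\,dq
\end{equation}
The relative motion of two particles has the Hamiltonian
$q^2-(2\pi)^{-2}g_\La\,\rho_\La(\rho_\La,\cdot)$. Its resolvent at energy $-b<-\mu^2$
is governed by the positive function
\begin{equation}\label{xi}
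\xi_\La(b)=\int\rho_\La(q)\Big(\frac1{q^2+\mu^2}-\frac1{q^2+b}\Big)dq
=\pi\log\frac b{\mu^2}-\pi\log\frac{\La^2+b}{\La^2+\mu^2}
\end{equation}
This increases with both $b$ and $\La$, and $\xi_\infty(b)=\pi\log(b/\mu^2)$.

\begin{lem}\label{two}
Fix $b_0>\mu^2$. As $\La\to\infty$ both of the quantities
\begin{equation}
\sup_{b\ge\mu\La}\xi_\La(b)^{-1}
\qquad\qquad
\sup_{b\ge b_0}\big|\xi_\La(b)^{-1}-\xi_\infty(b)^{-1}\big|
\end{equation}
are $\cO(1/\log\La)$.
\end{lem}

\pr By (\ref{xi}) we have $0\le\xi_\infty(b)-\xi_\La(b)\le\pi b/\La^2$. So for
$b\ge\mu\La$
\begin{equation}
\xi_\infty(b)\ge\xi_\La(b)\ge\xi_\La(\mu\La)\ge\pi\log(\La/\mu)-\pi\mu/\La
\end{equation}
For $b_0\le b\le\mu\La$ and $\La\ge\mu$ the two functions differ by at most
$\pi\mu/\La$, and both are at least $\xi_\mu(b_0)>0$. The two claims follow.

\section{Many particles}

\subsection{bosons and angels}

Fix $N\ge2$, since otherwise there is no interaction. Let $M=N(N-1)/2$ be the number
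of pairs. For a pair $\si=\{i,j\}$ with $i<j$ we use the coordinates
\begin{equation}
q_\si=\frac{p_i-p_j}2\qquad\qquad y_\si=\big(p_i+p_j,\ (p_k)_{k\notin\si}\big)
\end{equation}
and call the particles $k\notin\si$ spectators. Lebesgue measure on $\bbR^{2N}$ is
$dp=dq_\si dy_\si=dp_i\,dy_\si=dp_j\,dy_\si$. The free Hamiltonian $H_0$ is
multiplication by $\sum_ip_i^2/2$, and the cutoff Hamiltonian of \cite{DR04} acts on
$\cH_N$ by
\begin{equation}
(H_\La\psi)(p)=(H_0\psi)(p)-\frac{g_\La}{(2\pi)^2}\sum_\si\rho_\La(q_\si)
\int\rho_\La(q)\,\psi(q,y_\si)\,dq
\end{equation}
Here $\psi(q,y)$ is $\psi$ in the coordinates of a pair. By symmetry it is the same
function for every pair.

The auxiliary space is $\tilde\cH=\cL^2(\bbR^2)\otimes\cH_{N-2}$. Its elements are
functions of $y=(P,p_3,\dots,p_N)$, where $P$ is the momentum of a merged pair,
called an angel in \cite{DR04}. For $\Psi\in\tilde\cH$ we write
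$\Psi_\si(p)=\Psi(y_\si)$. Define $B_\La:\cH_N\to\tilde\cH$ by
\begin{equation}\label{B}
(B_\La\psi)(y)=\frac{\sqrt M}{2\pi}\int\rho_\La(q)\,\psi(q,y)\,dq
\end{equation}
For $\La<\infty$ this is bounded by the Schwarz inequality. Averaging over the pairs
gives its adjoint,
\begin{equation}\label{Bstar}
B_\La^*\Psi=\frac1{2\pi\sqrt M}\sum_\si\rho_\La(q_\si)\Psi_\si
\end{equation}
Thus $H_\La=H_0-g_\La B_\La^*B_\La$, which is self-adjoint on the domain of $H_0$.

\subsection{resolvents}

Let $R_0(E)=(H_0-E)^{-1}$ and $R_\La(E)=(H_\La-E)^{-1}$. We take $E<-\mu^2$ and often
omit it from the notation. Then $R_0$ is multiplication by $1/w$, where for every
pair $\si$
\begin{equation}
w(p)=q_\si^2+W(y_\si)\qquad\qquad
W(y)=\frac{P^2}4+\sum_{k=3}^N\frac{p_k^2}2-E
\end{equation}
Let $B$ be given by (\ref{B}) with $\La=\infty$. The Schwarz inequality in $q$ shows
that for $0\le\La<\infty$
\begin{equation}\label{tail}
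\|BR_0-B_\La R_0\|^2\le\frac M{(2\pi)^2}\int_{|q|>\La}\frac{dq}{(q^2-E)^2}
=\frac M{4\pi(\La^2-E)}
\end{equation}
So $BR_0$ is bounded (take $\La=0$) and is the norm limit of $B_\La R_0$. We denote
its adjoint by $R_0B^*$.

\begin{defn}
For $\La<\infty$ let $\Phi_\La(E)=g_\La^{-1}-B_\La R_0(E)B_\La^*$ on $\tilde\cH$.
\end{defn}

\begin{lem}\label{krein}
If $\Phi_\La$ has a bounded inverse then so does $H_\La-E$, and
\begin{equation}\label{RL}
R_\La=R_0+R_0B_\La^*\Phi_\La^{-1}B_\La R_0
\end{equation}
\end{lem}

\pr Applying $H_0-E-g_\La B_\La^*B_\La$ to the right side gives
\begin{equation}
1+B_\La^*\big(1-g_\La\Phi_\La-g_\La B_\La R_0B_\La^*\big)\Phi_\La^{-1}B_\La R_0=1
\end{equation}
Hence $H_\La-E$ is onto. Being self-adjoint it is also one-to-one.

\subsection{renormalization}

By (\ref{Bstar}) the form of $B_\La R_0B_\La^*$ is a sum over two pairs $\si,\nu$. In
the $M$ terms with $\si=\nu$ we integrate over $q_\si$ and use (\ref{g}), (\ref{xi}).
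The result is
\begin{equation}\label{split}
\Phi_\La=D_\La-S_\La
\end{equation}
where $D_\La$ is multiplication by $(2\pi)^{-2}\xi_\La(W(y))$ and
\begin{equation}\label{S}
(\Psi',S_\La\Psi)=\frac1{(2\pi)^2M}\sum_{\si\ne\nu}
\int\rho_\La(q_\si)\rho_\La(q_\nu)\,\frac{\overline{\Psi'_\si}\,\Psi_\nu}{w}\,dp
\end{equation}
For $\La=\infty$ the same expressions define $D$ and $S$. In particular
$D=(4\pi)^{-1}\log(W/\mu^2)$.

\begin{lem}{\ }\label{pairs}
\begin{enumerate}
\item For $\La\le\infty$ the operator $S_\La$ is self-adjoint and
$\|S_\La\|\le(M-1)/2$.
\item If $\Psi,\Psi'$ are supported where $W\le\La^2/6$, then
$(\Psi',S_\La\Psi)=(\Psi',S\Psi)$.
\end{enumerate}
\end{lem}

\pr Given $\si\ne\nu$, pick $i\in\si\setminus\nu$ and $k\in\nu\setminus\si$. Then
$p_k$ is one of the variables in $y_\si$, and $p_i$ is one of the variables in $y_\nu$.
\begin{enumerate}
\item Since $w\ge(p_i^2+p_k^2)/2$, the Schwarz inequality bounds
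$\int|\Psi'_\si\Psi_\nu|\,w^{-1}dp$ by
\begin{equation}
\left(\int|\Psi'(y_\si)|^2\,\frac{|p_k|}{|p_i|}\,
\frac{2\,dp_i\,dy_\si}{p_i^2+p_k^2}\right)^{1/2}
\left(\int|\Psi(y_\nu)|^2\,\frac{|p_i|}{|p_k|}\,
\frac{2\,dp_k\,dy_\nu}{p_i^2+p_k^2}\right)^{1/2}
\end{equation}
The $p_i$ integral in the first factor and the $p_k$ integral in the second both
have the form $4\pi\int_0^\infty a\,(r^2+a^2)^{-1}dr=2\pi^2$. So each of the $M(M-1)$
integrals in (\ref{S}) is at most $2\pi^2\|\Psi'\|\|\Psi\|$ in absolute value. This
gives the bound, and the form (\ref{S}) is symmetric.

\item If $P$ is the total momentum of $\si$ then $q_\si=\pm(p_i-P/2)$, whence
\begin{equation}
q_\si^2\le2p_i^2+P^2/2\le4W(y_\nu)+2W(y_\si)
\end{equation}
The same holds with $\si$ and $\nu$ exchanged. Therefore
$\rho_\La(q_\si)\rho_\La(q_\nu)=1$ wherever $\Psi'_\si\Psi_\nu\ne0$.
\end{enumerate}

Now we can define $\Phi(E)=\Phi_\infty(E)=D-S$, which is self-adjoint on the domain
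of $D$. This is the operator $\Phi(E)$ of \cite{DR04}. Indeed $D$ is their
$\Phi_0(E)$, and $-S$ is their $\Phi_I(E)$, whose two terms collect the $\nu$ which
are disjoint from $\si$ and the $\nu$ which overlap it. Put
\begin{equation}
\ep_N=\mu^2e^{2\pi(M-1)}
\end{equation}

\begin{lem}\label{inverse}
Let $E<-\ep_N$. There is a $c>0$ such that $\Phi_\La\ge c$ for all large
$\La\le\infty$, and
\begin{equation}
\|\Phi_\La^{-1}-\Phi^{-1}\|=\cO(1/\log\La)
\end{equation}
\end{lem}

\pr We have $D_\La\ge(2\pi)^{-2}\xi_\La(-E)$, and this number increases to
$(4\pi)^{-1}\log(-E/\mu^2)>(M-1)/2$. The lower bound follows from lemma \ref{pairs}.

Next, (\ref{split}) gives $\Phi_\La^{-1}=(1+\Phi_\La^{-1}S_\La)D_\La^{-1}$ and
$\Phi^{-1}=D^{-1}(1+S\Phi^{-1})$. Insert these in
$\Phi_\La^{-1}(\Phi-\Phi_\La)\Phi^{-1}$ to get
\begin{equation}\label{key}
\Phi_\La^{-1}-\Phi^{-1}=(1+\Phi_\La^{-1}S_\La)
\Big[D_\La^{-1}-D^{-1}-D_\La^{-1}(S-S_\La)D^{-1}\Big](1+S\Phi^{-1})
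\end{equation}
The outer factors are bounded uniformly in $\La$, and
$\|D_\La^{-1}-D^{-1}\|=\cO(1/\log\La)$ by lemma \ref{two}. For the remaining term let
$\chi$ be multiplication by the characteristic function of $W>\mu\La$. If
$\La\ge6\mu$ then $(1-\chi)(S-S_\La)(1-\chi)=0$ by lemma \ref{pairs}, that is
\begin{equation}
S-S_\La=\chi(S-S_\La)+(1-\chi)(S-S_\La)\chi
\end{equation}
Thus in (\ref{key}) a factor $\chi$ always stands next to $D_\La^{-1}$ or $D^{-1}$.
By lemma \ref{two} again, $\|\chi D^{-1}\|\le\|D_\La^{-1}\chi\|=\cO(1/\log\La)$, and
all other factors are uniformly bounded. This proves the lemma.

\subsection{resolvent convergence}

Since $\ep_N<e_N$, the following contains Theorem 3 of \cite{DR04}.

\begin{thm}{\ }\label{main}
\begin{enumerate}
\item For real $E<-\ep_N$ the resolvent $R_\La(E)$ exists on $\cH_N$ for large $\La$.
It converges in norm, with error $\cO(1/\log\La)$, to
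\begin{equation}\label{R}
R(E)=R_0(E)+R_0(E)B^*\Phi(E)^{-1}BR_0(E)
\end{equation}
\item This operator is one-to-one.
\item There is a self-adjoint operator $H(\mu)\ge-\ep_N$ such that
$R_\La(E)\to(H(\mu)-E)^{-1}$ in norm for every complex $E\notin[-\ep_N,\infty)$.
\end{enumerate}
\end{thm}

\pr
\begin{enumerate}
\item By lemma \ref{inverse} the identity (\ref{RL}) holds for large $\La$. Each
factor in it converges in norm at the stated rate, by (\ref{tail}) and lemma
\ref{inverse}.

\item Since $\Phi^{-1}\ge0$ we have $(\psi,R(E)\psi)\ge(\psi,R_0(E)\psi)>0$ for
$\psi\ne0$.

\item Fix $E_0<-\ep_N$. As $R(E_0)$ is self-adjoint, positive and one-to-one, the
operator $H=E_0+R(E_0)^{-1}$ is self-adjoint and $H\ge E_0$. Let $E$ be in its
resolvent set and write
\begin{equation}
H_\La-E=\big[1-(E-E_0)R_\La(E_0)\big](H_\La-E_0)
\end{equation}
The bracket converges in norm to $(H-E)R(E_0)$, which has a bounded inverse. Hence
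the bracket is invertible for large $\La$, its inverse converges in norm, and
$R_\La(E)\to(H-E)^{-1}$ in norm. Taking $E=i$ shows that $H$ does not depend on
$E_0$. We call it $H(\mu)$, and letting $E_0\uparrow-\ep_N$ gives $H(\mu)\ge-\ep_N$.
\end{enumerate}

\res
\begin{enumerate}
\item For $N=2$ we have $S=0$, and $-\ep_2=-\mu^2$ is the exact bottom of the spectrum.

\item The number $\ep_N$ entered only through the bound on $S_\La$. If
$\|S_\La\|\le s$ for all $\La\le\infty$ and $E<-\mu^2$, then lemma \ref{inverse} and
the theorem hold with $\mu^2e^{4\pi s}$ in place of $\ep_N$.
\end{enumerate}

\subsection{extensions}

First we add a potential. Let $V$ be a bounded self-adjoint operator on $\cH_N$, for
example $\sum_{i<j}v(x_i-x_j)$ with $v$ real, even and bounded. Put
$R_1(E)=(H_0+V-E)^{-1}$ and
\begin{equation}
C_\La=B_\La R_0(V-VR_1V)R_0B_\La^*
\end{equation}
By (\ref{tail}) this converges in norm to the operator $C$ obtained by writing $B$
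for $B_\La$. Let $\Phi^\#=\Phi+C$.

\begin{thm}
For complex $E\notin[-\ep_N-\|V\|,\infty)$ the resolvents $(H_\La+V-E)^{-1}$ converge
in norm to $(H(\mu)+V-E)^{-1}$. If $E$ is real the limit equals
\begin{equation}\label{Rsharp}
R_1+R_1B^*(\Phi^\#)^{-1}BR_1
\end{equation}
\end{thm}

\pr We have $H_\La+V-E=[1+VR_\La(E)](H_\La-E)$. The bracket converges in norm to
$(H(\mu)+V-E)(H(\mu)-E)^{-1}$, which has a bounded inverse. Convergence follows as
before.

For real $E$, lemma \ref{krein} applies with $R_1$ in place of $R_0$ and with
\begin{equation}
\Phi^\#_\La=g_\La^{-1}-B_\La R_1B_\La^*=\Phi_\La+C_\La=[1+C_\La\Phi_\La^{-1}]\,\Phi_\La
\end{equation}
Since $R_1(E)\le R_0(E+\|V\|)$ we have $\Phi_\La^\#(E)\ge\Phi_\La(E+\|V\|)\ge c>0$ for
large $\La$. The bracket converges in norm, and its inverse
$1-C_\La(\Phi^\#_\La)^{-1}$ is uniformly bounded. So its limit is invertible and
$(\Phi_\La^\#)^{-1}\to(\Phi^\#)^{-1}$ in norm. Finally
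$B_\La R_1=B_\La R_0(1-VR_1)$ converges in norm, and (\ref{Rsharp}) follows.
\bigskip

For a pair potential $\|V\|\le M\|v\|_\infty$, and we recover Theorem 4 of
\cite{DR04} with the better lower bound $-\ep_N-M\|v\|_\infty$.

Next we improve $\ep_N$ by changing the weight in lemma \ref{pairs}. The Laplace
transform, a weighted Schwarz inequality and Jensen's inequality are also used on
these operators in \cite{FS26}. The product form of our weight was suggested by the
second moment estimates of \cite{LNR17}.

\begin{thm}
The preceding theorems hold with $\ep_N$ replaced by $\mu^2\exp(8.4N+21\sqrt N)$.
\end{thm}

\pr We may take $N\ge3$. The function $f(x)=x^{1/4}(1+x)^{1/2}$ is concave on
$[0,\infty)$, being the geometric mean of $x,1+x,1+x,1$. For $t>0$ define
\begin{equation}
\om_k=p_k^2/2\qquad\quad u_k=f(Nt\om_k)\qquad\quad h_{\{i,j\}}=u_iu_j
\end{equation}
In (\ref{S}) write $w^{-1}=\int_0^\infty e^{-tw}dt$. Apply the Schwarz inequality in
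$\si,\nu,t,p$ together, with the weight $h_\nu/h_\si$ on $|\Psi'_\si|^2$ and its
reciprocal on $|\Psi_\nu|^2$. This bounds $\|S_\La\|$ by $(2\pi)^{-2}$ times the
essential supremum over $y_\si$ of
\begin{equation}
I=\int_0^\infty dt\int dq_\si\ e^{-tw}\sum_{\nu\ne\si}\frac{h_\nu}{h_\si}
\end{equation}

Let $\si=\{i,j\}$. The spectator energy $K=\sum_{k\notin\si}\om_k$ depends only on
$y_\si$ and is positive almost everywhere. Since $f(0)=0$, Jensen's inequality gives
$\sum_{k\notin\si}u_k\le Nf(tK)$. Therefore
\begin{equation}
\sum_{\nu\ne\si}\frac{h_\nu}{h_\si}\le
Nf(tK)\Big(\frac1{u_i}+\frac1{u_j}\Big)+\frac{N^2f(tK)^2}{2u_iu_j}
\end{equation}
For both $l=i$ and $l=j$ we have $w\ge K+\om_l$ and
\begin{equation}
\int u_l^{-2}dq_\si=\frac{2\pi}{Nt}\int_0^\infty\frac{dx}{\sqrt x\,(1+x)}
=\frac{2\pi^2}{Nt}
\qquad\qquad
\int e^{-2t\om_l}dq_\si=\frac\pi t
\end{equation}
Use the Schwarz inequality in $q_\si$ on each term, and then substitute $x=tK$. The
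result is
\begin{equation}
\frac I\pi\le\int_0^\infty\Big(2\sqrt{2\pi N}\,f(x)+\pi Nf(x)^2\Big)e^{-x}\,\frac{dx}x
\le\frac94\,\Gamma(1/4)\sqrt{2\pi N}+\frac32\,\pi^{3/2}N
\end{equation}
where we used $f(x)\le x^{1/4}(1+x/2)$ in the first term. The right side is less than
$21\sqrt N+8.4N$, so $4\pi\|S_\La\|\le8.4N+21\sqrt N$. Now apply the second remark
after theorem \ref{main}.
\bigskip

By \cite{FS26} the optimal coefficient of $N$ in the exponent is approximately $2.15$.

\end{document}
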